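\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\kk{\Bbbk}
\newcommand\NN{\mathbb{N}}
\newcommand\mm{\mathfrak{m}}
\newcommand\pp{\mathfrak{p}}
\newcommand\qq{\mathfrak{q}}
\newcommand\sC{\mathfrak{s}}
\newcommand\cC{\mathcal{C}}
\newcommand\cI{\mathcal{I}}
\newcommand\cJ{\mathcal{J}}
\newcommand{\ideal}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator\charac{char}

\begin{document}

\title[Parity binomial edge ideals, degree by degree]
{Parity binomial edge ideals,\\ degree by degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

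\begin{abstract}
A short proof is given that the parity binomial edge ideal of a graph
is radical exactly when the graph is bipartite or the ground field has
characteristic different from two.  The ideal is compared in each
multidegree with the kernel of a monomial map.  The only tool is that
the transpositions along the edges of a connected graph generate a
symmetric group.  The minimal primes and a mesoprimary decomposition
are read off from the same maps.  In characteristic two an irredundant
primary decomposition is obtained, which corrects the published one.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A difference of two monomials can be read as a move that replaces one
monomial by the other.  The quotient by an ideal of such differences
has one basis element for each class of monomials connected by moves.
This ties the decomposition of binomial ideals to random walks on
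lattice points and their uses in statistics~\cite{DES}.

The general theory of binomial primary decomposition is due to Eisenbud
and Sturmfels~\cite{ES}, and Kahle and Miller~\cite{KM} separated its
combinatorics from its dependence on the field.  For a specific family,
radicality is commonly proved by finding a square-free initial ideal,
as was done for binomial edge ideals in~\cite{HHHKR}.

This paper concerns a family for which it is easier to list the classes
of monomials directly.  Let $G$ be a finite simple graph with vertex
set~$V$, let $\kk$ be a field, and let $R=\kk[x_i,y_i : i\in V]$.

\begin{defn}[\cite{KSW}]
The \emph{parity binomial edge ideal} of $G$ is the ideal
$\cI_G\subseteq R$ generated by the binomials $x_ix_j-y_iy_j$, where
$\{i,j\}$ runs through the edges of~$G$.
\end{defn}

Answering a question of Villarreal, Kahle, Sarmiento, and Windisch
proved that $\cI_G$ is radical if and only if $G$ is bipartite or
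$\charac(\kk)\neq2$ \cite[Theorem~5.5 and Remark~5.1]{KSW}.  We reprove
this as Theorem~\ref{t:radical}.  The proof takes up
Sections~\ref{s:maps} and~\ref{s:radical} and quotes nothing from the
theory of binomial ideals.  The same construction gives their
description of the minimal primes (Theorem~\ref{t:minimal}), a primary
decomposition in characteristic two (Theorem~\ref{t:decomp}), and a
mesoprimary decomposition (Corollary~\ref{c:meso}).

One statement of~\cite{KSW} has to be changed.  Their Theorems~5.9
and~5.10 index the decomposition by the \emph{effective} disconnectors
of~$G$.  This is correct if $\charac(\kk)\neq2$.  In characteristic two
it is false in general, because every disconnector is needed
(Theorem~\ref{t:decomp} and Example~\ref{e:triangles}).

The idea of the proof is to interchange $x_i$ and $y_i$ at every other
vertex of a spanning tree.  The moves along tree edges then become
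transpositions, so the letters in a monomial can be permuted freely,
and only their number matters.  An odd cycle supplies one more move,
which changes this number by two.  As a result $R/\cI_G$ embeds in a
product of rings whose only relations are of the form $z^2=1$.  All
dependence on the field comes from this equation.

We know of two earlier proofs of radicality.  The one in~\cite{KSW}
finds generators of the saturation of $\cI_G$ from a Graver basis and a
Lawrence lifting, decomposes the saturation using a Smith normal form
and~\cite{ES}, and ends with an induction on~$|V|$.  Its converse
direction uses a Gr\"obner basis.  Herzog, Macchia, Saeedi Madani, and
Welker \cite[Theorems~1.1 and~1.2]{HMSW} treat an equivalent problem.
For $\charac(\kk)\neq2$ they change coordinates and establish a
Gr\"obner basis with four families of elements.
Lemma~\ref{l:degree} below replaces all of these steps.

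Several ingredients have precedents.  The interchange of variables is
used for bipartite graphs in \cite[Remark~1.2]{KSW}.  The proof of
\cite[Proposition~5.4]{KSW} shows, by means of the Markov basis, that a
binomial of the saturation involving all vertices lies in~$\cI_G$.  The
closest relatives of Lemma~\ref{l:degree} are the membership criteria
of Badiane, Burke, and Sk\"oldberg \cite[Sections~2 and~3]{BBS} for
binomial edge ideals and for parity binomial edge ideals of complete
graphs, which they deduce from Gr\"obner bases.  Rauh~\cite{Rauh} sorts
the monomials of a multidegree within a Gr\"obner basis computation,
and describes components by proportional columns, as we do in
Section~\ref{s:minimal}.  Our contribution is to prove the degreewise
statement first, directly and for all graphs, and to derive the rest
from it.

\subsection*{Conventions and notation}
The graph $G$ need not be connected.  An isolated vertex counts as a
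bipartite component.  The letter $B$ always denotes a bipartite
component, $N$ a non-bipartite one, and $C$ either kind.  We grade $R$
by $\NN^V$ with $\deg x_i=\deg y_i=e_i$, so that $\cI_G$ is
homogeneous.  For $S\subseteq V$, let $G_S$ be the graph obtained by
deleting~$S$, and put
\[
\mm_S=\ideal{x_s,y_s : s\in S},\qquad w_S=\prod_{i\notin S}x_iy_i.
\]
For a subgraph $H$, the saturation of $\cI_H$ at the product of the
variables of~$H$ is written~$\cJ_H$.  Ideals of subrings are extended
to $R$ without mention.

\section{Monomial maps}\label{s:maps}

Fix $S\subseteq V$.  In each component of $G_S$ choose a spanning tree,
and color its vertices black and white so that the ends of every tree
edge have different colors.  Rename the variables by
\[
(u_i,v_i)=\begin{cases}
(x_i,y_i)&\text{if $i$ is black,}\\
(y_i,x_i)&\text{if $i$ is white.}
\end{cases}
\]
Up to sign, the generator of $\cI_G$ for an edge $\{i,j\}$ of $G_S$ is
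\begin{align}
u_iv_j-v_iu_j&\quad\text{if $i$ and $j$ have different colors,}
\label{eq:swap}\\
u_iu_j-v_iv_j&\quad\text{if $i$ and $j$ have the same color.}
\label{eq:flip}
\end{align}
A component has an edge of the second kind if and only if it is not
bipartite.

Take a variable $t_i$ for each $i\notin S$ and a variable $z_C$ for
each component $C$ of~$G_S$, and let
\[
A_S=\kk[t_i,z_C]\big/\ideal{z_N^2-1 : N\text{ non-bipartite}}.
\]
Define a $\kk$-algebra map $\varphi_S\colon R\to A_S$ by
\[
u_i\mapsto t_iz_C,\quad v_i\mapsto t_i\quad(i\in C),
\qquad x_s,y_s\mapsto0\quad(s\in S),
\]
and let $\qq_S$ be its kernel.  The map is graded if $\deg t_i=e_i$ and
$\deg z_C=0$, so $\qq_S$ is homogeneous.  It kills \eqref{eq:swap},
\eqref{eq:flip}, and the generators of all edges meeting~$S$.  Hence
$\cI_G\subseteq\qq_S$.

\begin{lemma}\label{l:degree}
The ideals $\cI_G$ and $\qq_S$ agree in every degree $a\in\NN^V$ whose
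support is $V\setminus S$.
\end{lemma}

\begin{proof}
For a monomial $m$ of degree $a$, let $d_C(m)$ be its total degree in
the variables $u_i$ with $i\in C$.  Then
$\varphi_S(m)=t^a\prod_Cz_C^{d_C(m)}$.  Distinct monomials of $A_S$ are
linearly independent, so in degree $a$ the kernel is spanned by the
differences $m-m'$ such that $d_B(m)=d_B(m')$ for all $B$ and
$d_N(m)\equiv d_N(m')\pmod2$ for all~$N$.  We must show that these lie
in~$\cI_G$.

Put $a_i$ slots at the vertex $i$, and record a monomial by writing one
letter $u$ or $v$ in each slot, according to its factors.  Call two
slots adjacent if they sit at the same vertex or at the two ends of a
tree edge.  By~\eqref{eq:swap}, exchanging the letters in adjacent
slots preserves the monomial modulo~$\cI_G$.  Since $a_i>0$ for all
$i\notin S$, the slots of a component form a connected graph.  The
transpositions along the edges of a connected graph generate all
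permutations of its vertices, because $(p\,r)=(p\,q)(q\,r)(p\,q)$.
Thus the class of $m$ modulo $\cI_G$ depends only on the
numbers~$d_C(m)$.

If $d_N(m)\ge2$, move two letters $u$ to the ends of an edge of $N$ of
type~\eqref{eq:flip} and replace them by two letters~$v$.  This lowers
$d_N(m)$ by two and changes no other~$d_C(m)$.  We may therefore assume
that all $d_N(m)$ and $d_N(m')$ are $0$ or~$1$.  Then $d_C(m)=d_C(m')$
for every~$C$, and $m-m'\in\cI_G$.
\end{proof}

\section{Radicality}\label{s:radical}

\begin{prop}\label{p:intersection}
Over any field, $\cI_G=\bigcap_{S\subseteq V}\qq_S$.
\end{prop}

\begin{proof}
Both sides are homogeneous and the left is contained in the right.  An
element of degree $a$ on the right lies in $\qq_S$ for
$S=\{i : a_i=0\}$, and so in $\cI_G$ by Lemma~\ref{l:degree}.
\end{proof}

\begin{thm}\label{t:radical}
The ideal $\cI_G$ is radical if and only if $G$ is bipartite or
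$\charac(\kk)\neq2$.
\end{thm}

\begin{proof}
If $G$ is bipartite, each $A_S$ is a polynomial ring over~$\kk$.  If
$\charac(\kk)\neq2$, then $\kk[z]/\ideal{z^2-1}\cong\kk\times\kk$, so
each $A_S$ is a product of polynomial rings over~$\kk$.  In both cases
all $\qq_S$ are radical, and so is their intersection~$\cI_G$.

Now let $\charac(\kk)=2$, let $i$ lie in a non-bipartite component $N$
of~$G$, and put $f=(x_i-y_i)\prod_{j\neq i}x_j$.  Then $\varphi_S(f)=0$
for $S\neq\emptyset$, while $\varphi_\emptyset(f)$ is a monomial times
$z_N-1$.  This element is nonzero and its square is zero.  By
Proposition~\ref{p:intersection}, $f\notin\cI_G$ and $f^2\in\cI_G$.
\end{proof}

\section{Minimal primes}\label{s:minimal}

We first identify $\qq_S$ with the ideal used in~\cite{KSW}.  This also
shows that it does not depend on the trees or the coloring.

\begin{lemma}\label{l:saturation}
For all $S\subseteq V$,
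$\qq_S=\mm_S+\cJ_{G_S}=(\cI_G+\mm_S):w_S^\infty$.
\end{lemma}

\begin{proof}
Monomials are nonzerodivisors in $A_S$, so
\[
\mm_S+\cJ_{G_S}\subseteq(\cI_G+\mm_S):w_S^\infty\subseteq\qq_S.
\]
A homogeneous $f\in\qq_S\setminus\mm_S$ involves no variable
of~$\mm_S$.  Hence $w_Sf\in\cI_G$ by Lemma~\ref{l:degree}, and setting
the variables of $\mm_S$ to zero gives $w_Sf\in\cI_{G_S}$.
\end{proof}

Let $\sigma$ assign a sign $\sigma_N\in\{1,-1\}\subseteq\kk$ to each
non-bipartite component of~$G_S$.  In characteristic two there is only
one such~$\sigma$.  Let $\varphi_{S,\sigma}$ be $\varphi_S$ followed by
the substitution $z_N\mapsto\sigma_N$.  Its target is a polynomial
ring, so its kernel $\pp_{S,\sigma}$ is prime.  Since
$\varphi_{S,\sigma}$ is a tensor product of maps for the individual
components and the vertices in~$S$, Lemma~\ref{l:saturation} applied to
each $B$ gives
\[
\pp_{S,\sigma}=\mm_S+\sum_B\cJ_B+
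\sum_N\ideal{x_i-\sigma_Ny_i : i\in N}.
\]
For fixed $S$ these primes are incomparable, as none contains a $y_i$
with $i\notin S$.  Their intersection is $\sqrt{\qq_S}$, because the
kernels of the substitutions are the minimal primes of~$A_S$.  So they
are the minimal primes of~$\qq_S$.  By
Proposition~\ref{p:intersection}, every minimal prime of $\cI_G$ is
some $\pp_{S,\sigma}$.

To see which ones occur, define the \emph{slope} of a vertex
$i\notin S$ to be $\varphi_{S,\sigma}(x_i)/\varphi_{S,\sigma}(y_i)$.
It equals $\sigma_N$ on~$N$, $z_B$ on the black vertices of~$B$, and
$z_B^{-1}$ on the white ones.  Two vertices $i,j\notin S$ have
different slopes exactly if $x_iy_j-x_jy_i\notin\pp_{S,\sigma}$.  If
$i$ and $j$ are neighbors of~$s$, then
\begin{equation}\label{eq:path}
x_s(x_iy_j-x_jy_i)=y_j(x_sx_i-y_sy_i)-y_i(x_sx_j-y_sy_j)\in\cI_G,
\end{equation}
and by symmetry $y_s(x_iy_j-x_jy_i)\in\cI_G$.  This is the case of
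length two of \cite[Lemma~2.4]{KSW}.

\begin{prop}\label{p:slopes}
The prime $\pp_{S,\sigma}$ is minimal over $\cI_G$ if and only if every
$s\in S$ has two neighbors outside $S$ with different slopes.
\end{prop}

\begin{proof}
Assume the condition and let $\pp$ be a prime with
$\cI_G\subseteq\pp\subseteq\pp_{S,\sigma}$.  Then $\mm_S\subseteq\pp$
by~\eqref{eq:path}, and $w_S\notin\pp$.  Lemma~\ref{l:saturation} gives
$\qq_S\subseteq\pp$, so $\pp=\pp_{S,\sigma}$.

Conversely, suppose that all neighbors of some $s\in S$ outside $S$
have the same slope~$\lambda$, where $\lambda=1$ if there are none.
Let $K$ be the fraction field of the target of~$\varphi_{S,\sigma}$.
Define $\psi\colon R\to K[\tau]$ by $x_s\mapsto\tau$,
$y_s\mapsto\lambda\tau$, and by $\varphi_{S,\sigma}$ on the other
variables.  Then $\ker\psi$ is a prime containing~$\cI_G$.  Setting
$\tau=0$ shows $\ker\psi\subseteq\pp_{S,\sigma}$, and the inclusion is
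strict since $\psi(x_s)\neq0$.
\end{proof}

It remains to translate this into the terms of
\cite[Definitions~4.5 and~4.11]{KSW}.  For $s\in S$, let $\cC_S(s)$ be
the set of components of $G_S$ that contain a neighbor of~$s$.

\begin{defn}
Let $\sC(H)$ be the number of components of a graph~$H$, with the
bipartite ones counted twice.  A set $S$ is a \emph{disconnector} if
$\sC(G_S)>\sC(G_{S\setminus\{s\}})$ for all $s\in S$.  An assignment
$\sigma$ is \emph{sign-split} if it takes two different values on each
$\cC_S(s)$, $s\in S$, that has no bipartite member.
\end{defn}

\begin{remark}\label{r:cases}
Restoring $s$ merges $s$ and the members of $\cC_S(s)$ into one
component, which contributes $2$ to $\sC$ if it is bipartite and $1$
otherwise.  So the inequality at $s$ fails in exactly three cases:
\begin{enumerate}
\item[(a)] $\cC_S(s)$ is empty;
\item[(b)] $\cC_S(s)=\{N\}$;
\item[(c)] $\cC_S(s)=\{B\}$ and all neighbors of $s$ in $B$ have the
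same color.
\end{enumerate}
\end{remark}

\begin{thm}\label{t:minimal}
Over any field, $\pp_{S,\sigma}$ is a minimal prime of $\cI_G$ if and
only if $S$ is a disconnector and $\sigma$ is sign-split.  There are no
other minimal primes.
\end{thm}

\begin{proof}
By the list of slopes, the condition of Proposition~\ref{p:slopes}
fails at $s$ exactly if (a) or (c) holds, or if $\cC_S(s)$ consists of
non-bipartite components of equal sign.  The last case includes~(b).
Thus the condition fails at $s$ exactly if the disconnector inequality
or the sign-split condition fails at~$s$.
\end{proof}

\section{Primary and mesoprimary decomposition}\label{s:decomp}

A disconnector is \emph{effective} if it admits a sign-split assignment
in characteristic different from two
\cite[Definition~5.7 and Remark~5.8]{KSW}.

\begin{thm}\label{t:decomp}
Over any field,
\begin{equation}\label{eq:decomp}
\cI_G=\bigcap_{S\text{ disconnector}}(\mm_S+\cJ_{G_S}).
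\end{equation}
If $\charac(\kk)\neq2$, the effective disconnectors suffice.  If
$\charac(\kk)=2$, then \eqref{eq:decomp} is an irredundant primary
decomposition.
\end{thm}

\begin{proof}
Suppose that $S$ is not a disconnector, and take $s$ as in
Remark~\ref{r:cases}.  Extend the colored spanning forest of $G_S$ to
$G_{S\setminus\{s\}}$ by adding $s$ as an isolated vertex or a leaf.
No bipartite component becomes non-bipartite, so $\varphi_S$ is
$\varphi_{S\setminus\{s\}}$ followed by $t_s\mapsto0$ (and
$z_{\{s\}}\mapsto0$ in case~(a)).  Hence
$\qq_{S\setminus\{s\}}\subseteq\qq_S$.  Repeating this, every $\qq_S$
contains $\qq_T$ for a disconnector~$T$, and \eqref{eq:decomp} follows
from Proposition~\ref{p:intersection} and Lemma~\ref{l:saturation}.

If $\charac(\kk)\neq2$, then $\cI_G$ is the intersection of its minimal
primes.  By Theorem~\ref{t:minimal}, each of them contains $\qq_S$ for
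an effective disconnector~$S$.

Let $\charac(\kk)=2$.  Then $A_S$ is a polynomial ring over the local
Artinian ring $\kk[z_N]/\ideal{(z_N-1)^2}$, so each of its zerodivisors
is nilpotent.  Hence $\qq_S$ is primary, and its radical
$\pp_{S,\sigma}$ determines~$S$.

For irredundancy, fix a disconnector~$S$ and a vertex $i_N$ in each
non-bipartite component $N$ of~$G_S$.  If $s\in S$ and $\cC_S(s)$ has a
bipartite member, then $s$ has neighbors $i,j\notin S$ of different
slopes, because (c) fails.  In this case put $g_s=x_iy_j-x_jy_i$, and
otherwise put $g_s=1$.  Let
\[
f=w_S\prod_{s\in S}g_s\prod_N(x_{i_N}-y_{i_N}).
\]
The last product maps under $\varphi_S$ to a monomial times
$\prod_N(z_N-1)$, which is nonzero.  The other factors lie outside
$\sqrt{\qq_S}$, so $f\notin\qq_S$.

We claim that $f\in\qq_T$ for all $T\neq S$.  If $T\not\subseteq S$,
then $w_S\in\qq_T$.  Otherwise pick $s\in S\setminus T$.  If
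$g_s\neq1$, then $g_s\in\qq_T$ by~\eqref{eq:path}, since
$\varphi_T(x_s)$ is a nonzerodivisor.  If $g_s=1$, then $\cC_S(s)$ has
two non-bipartite members, because (a) and (b) fail.  Both lie in one
component $N'$ of~$G_T$, so $\varphi_T(f)$ is a multiple of
$(z_{N'}-1)^2=0$.
\end{proof}

\begin{example}\label{e:triangles}
Take three disjoint triangles and, for each pair of them, a new vertex
adjacent to one vertex in each of the two, as in
\cite[Example~4.14]{KSW}.  The set $S$ of new vertices is a
disconnector.  It is not effective, since three signs cannot be
pairwise different.  In characteristic two, choose a vertex $i_k$ in
the $k$th triangle.  By the proof above,
\[
w_S(x_{i_1}-y_{i_1})(x_{i_2}-y_{i_2})(x_{i_3}-y_{i_3})
\]
lies in $\mm_T+\cJ_{G_T}$ for every $T\neq S$, but not in~$\cI_G$.  So
the intersection over the effective disconnectors is strictly larger
than~$\cI_G$, contrary to \cite[Theorem~5.9]{KSW}.
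\end{example}

\begin{remark}
The error comes from \cite[Lemma~5.6]{KSW}, which asserts that
decompositions into ideals generated by monomials and differences of
monomials hold independently of the characteristic.  For a
counterexample, let $I=\ideal{p^2-1,q^2-1}\subseteq\kk[p,q]$.  If
$\charac(\kk)\neq2$, then $I$ is the intersection of $I+\ideal{p-1}$,
$I+\ideal{q-1}$, and $I+\ideal{p-q}$.  If $\charac(\kk)=2$, all three
contain $(p-1)(q-1)$, and $I$ does not.  The lemma is not used
in~\cite{KSW} for radicality or for the minimal primes.
\end{remark}

Finally we recall what the definitions of \cite{KM} ask of
\eqref{eq:decomp}; the same translation is made in the proof of
\cite[Theorem~5.10]{KSW}.  Let $R_S=\kk[x_i,y_i : i\notin S]$.  The sum
of $\mm_S$ and a lattice ideal of $R_S$ is \emph{mesoprime}, hence
mesoprimary, and its cogenerators are the monomials of~$R_S$.  At any
such monomial, the mesoprime of a binomial ideal $I$ is
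\[
M_S(I)=\mm_S+\bigl((I:w_S^\infty)\cap R_S\bigr).
\]
An expression of $I$ as an intersection of such ideals $J$ is a
\emph{mesoprimary decomposition} if $M_S(I)=M_S(J)$ for each $J$ and
its set~$S$ \cite[Definition~13.1]{KM}.

\begin{cor}\label{c:meso}
Over any field, \eqref{eq:decomp} is a mesoprimary decomposition.  If
$\charac(\kk)\neq2$, so is its restriction to the effective
disconnectors.
\end{cor}

\begin{proof}
The ideal $\cJ_{G_S}$ is a lattice ideal, being the saturation of an
ideal generated by differences of monomials.  Setting the variables of
$\mm_S$ to zero shows $\cI_G\cap R_S=\cI_{G_S}$.  Therefore
$M_S(\cI_G)=\mm_S+\cJ_{G_S}=M_S(\mm_S+\cJ_{G_S})$.
\end{proof}

\end{document}
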